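# Catching $k$ grid points in sublinear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_k$ be the least perimeter of a convex polygon containing exactly $k$ points of $\mathbb Z^2$. We compute an optimal polygon deterministically in $O(k^{3/5})$ time; the best previous bound was $O(k^{29/18+o(1)})$. Amortized over consecutive values of $k$, the time is $O(k^{1/3})$, which is linear in the output. We show that every optimal polygon lies within $O(\sqrt{\log\log k})$ of a circle, improving $O(k^{1/6})$, and that a constant distance is necessary. We also give an explicit formula that recovers $k$ from $L_k$ up to $O(\log\log k)$ points. It implies $L_k=2\sqrt{\pi k}-(c+o(1))k^{-1/6}$ with an explicit constant $c\approx 6.42$.

## 1. Introduction

Call a convex polygon *optimal* if it contains exactly $k$ lattice points and has perimeter $L_k$. The best known results are due to Har-Peled, Harb and He [HHH]:

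- An optimal polygon can be computed in $O(k^{29/18+o(1)})$ time. This improves the $O(k^3)$ bound they derive from [EE, EORW].
- Its boundary lies in an annulus of width $O(k^{1/6})$. It has $\Theta(k^{1/3})$ vertices and $\Theta(k^{1/3})$ boundary lattice points.
- $2\sqrt{\pi k}-O(k^{-1/6})\le L_k\le 2\sqrt{\pi k}$.

They suggest that an output-sensitive $O(k^{1/3})$ algorithm may exist. They also report that experiments cannot reveal the true order of parameters such as the annulus width.

### New results

Our algorithms are deterministic. We use the real RAM with square roots and rounding of numbers of polynomial size. Thus, as in [HHH], perimeters are added and compared at unit cost.

**Theorem 1 (algorithms).**

(a) An optimal polygon can be computed in $O(k^{3/5})$ time.

(b) After $O(k^{3/5})$ preprocessing, an optimal polygon for any $k'\in[k,k+\sqrt k]$ can be reported in $O(k^{1/3})$ time. So for $k^{4/15}$ consecutive values, the total time is linear in the output size.

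(c) A second exact algorithm has mean running time $O(\sqrt K\log K\log\log K)$ over the inputs $k\le K$. It computes the whole list $L_1,\dots,L_K$ in $O(K\log K\log\log K)$ time.

(d) For every $k$, a convex polygon with at least $k$ lattice points and perimeter $L_k+O(k^{-1/2}\log\log k)$ can be computed in $O(k^{1/3})$ time.

**Theorem 2 (shape).** Every optimal polygon lies between two concentric disks whose radii differ by $O(\sqrt{\log\log k})$. For large $k$, the radii of any two such disks differ by more than $1/20$.

A *cell* is a pair $\sigma=(u,v)$ of integer vectors in a common closed quadrant with $\det(u,v)=1$. Writing $\{\cdot\}$ for the fractional part, put
$$f_\sigma=|u|+|v|-|u+v|,\qquad \Psi(r)=\frac12\sum_\sigma\{rf_\sigma\}\bigl(1-\{rf_\sigma\}\bigr).$$

**Theorem 3 (explicit formula).** Define $e_k$ by
$$k=\frac{L_k^2}{4\pi}+\Psi\Bigl(\frac{L_k}{2\pi}\Bigr)-e_k .$$
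Then $-2\le e_k\le O(\log\log k)$. The sequence $e_k$ is unbounded.

**Theorem 4 (asymptotics).** Let $\kappa=\dfrac{6\,\Gamma(1/3)^2}{2^{2/3}\pi\,\Gamma(2/3)}$. Then
$$L_k=2\sqrt{\pi k}-(c+o(1))k^{-1/6},\qquad c=-3\pi^{1/6}\kappa\,\zeta(-1/3)\approx6.42 .$$
Every optimal polygon has $(c_b+o(1))k^{1/3}$ boundary lattice points and $(c_v+o(1))k^{1/3}$ vertices. Here $c_b=-\pi^{-1/3}\kappa\,\zeta(2/3)\approx10.66$, and $c_v>0$ is given by (10) below.

We do not obtain an exact $O(k^{1/3})$ algorithm for a single value of $k$. Theorem 1 reaches that bound in the amortized and approximate senses only.

### Method and credit

Previous algorithms walk around the polygon. We instead describe the polygon by successive corner cuts of its bounding box. In these coordinates the convexity constraints can be dropped, and the problem becomes a knapsack problem.

This reduction is essentially known in symplectic geometry. Hutchings [H1, Theorem 1.11] showed that $L_{k+1}$ is the $k$th ECH capacity of the unit disk cotangent bundle of the square torus. ECH capacities of convex toric domains have a formula in terms of corner cuts, or "weight sequences" [CG, Appendix A], [W], [CMM]. Section 3 gives an elementary proof of the version we need. Our theorems therefore also apply to these capacities.

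Rounding a Lagrangian solution is familiar from work on ECH asymptotics [H2] and on knapsack cores [BZ]. The numbers $f_\sigma$ were studied in [KS, KLS]. The main new step is to show that rounding can hit every count $k$ exactly at a cost of $O(\log\log k)$. An exact identity then forces every optimal polygon to be very close to the rounded solution.

### Conventions

Throughout, $k$ is large and the constants in $O(\cdot)$ are effective. Small $k$ are handled by brute force.

Perimeter is strictly monotone under inclusion of compact convex sets. Deleting a vertex of a lattice polygon and taking the hull of its remaining lattice points removes exactly one point. Hence:

> **(M)** A compact convex set with at least $k$ lattice points has perimeter at least $L_k$. Equality holds only if it is a lattice polygon with exactly $k$ lattice points.

## 2. Cells

The cells form four binary Stern–Brocot trees. The roots are the pairs of consecutive unit axis vectors, and the children of $(u,v)$ are $(u,u+v)$ and $(u+v,v)$. The map $(u,v)\mapsto u+v$ is a bijection from the cells to the primitive vectors off the axes.

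We use two identities of Kalinin and Shkolnikov [KS], here summed over the four quadrants:
$$\sum_\sigma f_\sigma=8,\qquad \sum_\sigma f_\sigma^2=8-2\pi. \tag{1}$$
Since $|u|^2|v|^2-(u\cdot v)^2=1$, we also have
$$f_\sigma=\frac{2}{(|u||v|+u\cdot v)\,(|u|+|v|+|u+v|)}. \tag{2}$$
In particular, $f$ strictly decreases from parent to child. When convenient, we number the cells so that $f_1\ge f_2\ge\cdots$.

**Lemma 5.** The number of cells with $f_\sigma\ge t$ and $\min(|u|,|v|)\le A$ is $O(\sqrt{A/t})$. Consequently,
$$\#\{\sigma:f_\sigma\ge t\}=O(t^{-2/3}),\qquad f_i=O(i^{-3/2}),\qquad \sum_{f_\sigma\le t}f_\sigma=O(t^{1/3}).$$

*Proof.* Let $a\le b$ be the lengths of the two vectors. By (2), $t\le f_\sigma\le 1/(ab^2)$. So $a\le t^{-1/3}$ and $b\le(at)^{-1/2}$.

Given the shorter vector, the other lies on one of two lines, along which lattice points are spaced $a$ apart. This leaves $O(a^{-3/2}t^{-1/2})$ choices. Summing over the integer vectors of length $a\le A$ gives $O(\sqrt{A/t})$. Taking $A=t^{-1/3}$ gives the first consequence, and the other two follow from it. ∎

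The function $\psi(y)=\frac12\{y\}(1-\{y\})$ is $\frac12$-Lipschitz and at most $\min(1,y)$ for $y\ge0$. By (1) and Lemma 5,
$$\Psi\text{ is 4-Lipschitz},\qquad 0\le\Psi(r)=O(r^{2/3}). \tag{3}$$

We will need the cells $\tau_j=((1,0),(j,1))$ for $j\ge0$. Their values are
$$g_j:=f_{\tau_j}=\int_j^{j+1}\Bigl(1-\frac{x}{\sqrt{1+x^2}}\Bigr)dx .$$
The integrand is asymptotic to $1/(2x^2)$ and has derivative $-(1+x^2)^{-3/2}$. So, for a constant $C_0\ge1$,
$$g_0=2-\sqrt2,\qquad g_j\sim\frac1{2j^2},\qquad 0<g_{j-1}-g_j\le C_0\,g_j^{3/2}\quad(j\ge1). \tag{4}$$

## 3. Polygons as knapsack solutions

A *scheme* $D=(X,Y,\delta)$ consists of positive integers $X,Y$ and nonnegative integers $\delta_\sigma$, almost all zero. Define
$$N(D)=XY-\sum_\sigma\binom{\delta_\sigma+1}{2},\qquad \Lambda(D)=2(X+Y)-4-\sum_\sigma f_\sigma\delta_\sigma .$$
Define $H$ on primitive vectors by $H(1,0)=X-1$, $H(0,1)=Y-1$, $H(-1,0)=H(0,-1)=0$, and
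$$H(u+v)=H(u)+H(v)-\delta_{(u,v)} .$$
Let $Q(D)=\{x: x\cdot z\le H(z)\text{ for all primitive }z\}$. If $\delta_{(u,v)}=0$, the constraint for $u+v$ follows from those for $u$ and $v$. So finitely many constraints define $Q(D)$.

For example, take $X=Y=4$, with $\delta=1$ on the four roots and $0$ elsewhere. This gives the octagon with $N=12$ points and perimeter $\Lambda=4+4\sqrt2$.

**Lemma 6.**

(a) If $N(D)\ge1$, then $Q(D)$ has at least $N(D)$ lattice points and perimeter at most $\Lambda(D)$.

(b) Every convex lattice polygon $P$ is, up to an integer translation, equal to $Q(D)$ for a scheme with $N(D)=\#(P\cap\mathbb Z^2)$ and $\Lambda(D)=\operatorname{per}P$. If $P$ is two-dimensional, it has $2(X+Y)-4-\sum\delta_\sigma$ boundary lattice points.

*Proof.* (a) Take a finite set $\mathcal T$ of cells that contains the support of $\delta$ and is closed under taking parents. Start with the box $[0,X-1]\times[0,Y-1]$. Impose the constraints for $u+v$, for $(u,v)\in\mathcal T$, treating parents before children.

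When $(u,v)$ is treated, the current set lies in the wedge $s,t\ge0$, where $s=H(u)-x\cdot u$ and $t=H(v)-x\cdot v$. These are unimodular coordinates on $\mathbb Z^2$. The new constraint is $s+t\ge\delta$, where $\delta=\delta_{(u,v)}$. It removes at most $\binom{\delta+1}2$ lattice points. This proves the count.

For the perimeter, let $z_1,z_2,\dots$ be the normals present at some stage, in cyclic order. Let $\alpha_j\in(0,\pi/2]$ be the angle from $z_j$ to $z_{j+1}$. Given any real numbers $G(z_j)$, let $p_j$ be the intersection of the lines $x\cdot z_j=G(z_j)$ and $x\cdot z_{j+1}=G(z_{j+1})$. Write $p_j-p_{j-1}=m(z_j)z_j^\perp$, where $\perp$ denotes rotation by $+\pi/2$. The *signed perimeter* is
$$\ell(G):=\sum_j m(z_j)|z_j|=\sum_j\Bigl(\frac{G(z_j)}{|z_j|}+\frac{G(z_{j+1})}{|z_{j+1}|}\Bigr)\tan\frac{\alpha_j}2 .$$
The second equality follows by splitting each side at the foot of the perpendicular from the origin. It shows that $\ell$ is increasing in each $G(z_j)$. If $G$ is the support function of a compact convex set, then all $m(z_j)\ge0$, and $\ell(G)$ is the perimeter of a circumscribed polygon.

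Now take $G=H$. Treating $(u,v)$ replaces the corner $p$ by the two points $p-\delta u^\perp$ and $p+\delta v^\perp$. Therefore
$$m(u)\text{ and }m(v)\text{ each drop by }\delta,\quad\text{and the new side has }m(u+v)=\delta. \tag{5}$$
Thus $\ell(H)$ drops by $f_{(u,v)}\delta$, and at the end $\ell(H)=\Lambda(D)$. The support function $h$ of $Q(D)$ satisfies $h\le H$. Hence
$$\operatorname{per}Q(D)\le\ell(h)\le\ell(H)=\Lambda(D).$$

(b) Translate the bounding box of $P$ to $[0,X-1]\times[0,Y-1]$. Let $H$ be the support function of $P$, and put $\delta_{(u,v)}=H(u)+H(v)-H(u+v)$. This is a nonnegative integer.

Choose $\mathcal T$ so that all edge normals of $P$ appear. Then $H$ is linear on the cone of every cell outside $\mathcal T$, so $\delta$ vanishes there, and the process ends with $P$.

All $m(z_j)$ are nonnegative at every stage. By (5), each triangle with vertices $p$, $p-\delta u^\perp$, $p+\delta v^\perp$ therefore lies in the current polygon. So each cut removes exactly $\binom{\delta+1}2$ points. At the end $\ell(H)=\operatorname{per}P$. Finally, the number of boundary lattice points is $\sum_jm(z_j)$, and this sum drops by $\delta$ at each cut. ∎

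Lemma 6 and (M) give
$$L_k=\min\{\Lambda(D):N(D)\ge k\}. \tag{6}$$
Call the minimizers *optimal schemes*. Up to translation, the optimal polygons are exactly the sets $Q(D)$ with $D$ optimal.

By (M), every optimal scheme has $N(D)=k$. It also has $|X-Y|\le1$, since otherwise balancing $X$ and $Y$ would increase $N$ without changing $\Lambda$.

## 4. Rounding and proximity

### An exact identity

A *layer* is a pair $(\sigma,j)$ with $j\ge1$ an integer. It has *weight* $j$ and *profit* $f_\sigma$. A scheme selects the layers with $j\le\delta_\sigma$. Their total weight is $\sum\binom{\delta_\sigma+1}2$ and their total profit is $\sum f_\sigma\delta_\sigma$.

Fix a real $r>0$ and put $d_\sigma=\lfloor rf_\sigma\rfloor$. A layer is *flipped* if exactly one of $\delta$ and $d$ selects it. The *cost* of the layer $(\sigma,j)$ is $|j-rf_\sigma|$. Let $E_r(\delta)\ge0$ be the total cost of the flipped layers.

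Put $F(\rho)=\pi\rho^2+\Psi(\rho)$. By (3), $F$ is increasing for $\rho\ge1$, with slope at least $2\pi\rho-4$.

**Lemma 7.** For every $r>0$ and every scheme with $\rho:=\Lambda(D)/2\pi\ge0$,
$$F(\rho)-N(D)=E_r(\delta)+\pi(\rho-r)^2+\Psi(\rho)-\Psi(r)-(X-2r)(Y-2r). \tag{7}$$

*Proof.* We have $\binom{\delta+1}2-y\delta=\sum_{j\le\delta}(j-y)$. For $\delta=\lfloor y\rfloor$ this equals $-y^2/2+y/2-\psi(y)$. Summing over the cells with $y=rf_\sigma$ and using (1),
$$\sum_\sigma\Bigl[\binom{\delta_\sigma+1}2-rf_\sigma\delta_\sigma\Bigr]=E_r(\delta)-(4-\pi)r^2+4r-\Psi(r).$$
Hence
$$N(D)-r\Lambda(D)=(X-2r)(Y-2r)-\pi r^2+\Psi(r)-E_r(\delta).$$
Substituting $\Lambda(D)=2\pi\rho$ gives (7). ∎

The choice $r=r_*:=(X+Y)/4$ makes $-(X-2r)(Y-2r)$ nonnegative. Since $\Psi$ is 4-Lipschitz and $\pi x^2-4|x|\ge x^2-2$, we get
$$F(\rho)-N(D)\ge(\rho-r_*)^2-2. \tag{8}$$

### Hitting the count exactly

**Lemma 8.** In $O(k^{1/3})$ time one can construct a scheme $D$ with $N(D)=k$ and
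$$F(\Lambda(D)/2\pi)\le k+O(\log\log k).$$

*Proof.* Let $r=\lceil\sqrt{k/\pi}\,\rceil+1$, and start from $D_0=(2r,2r,d)$. By (1),
$$\Lambda(D_0)=2\pi r-4+\sum f_\sigma\{rf_\sigma\}\in[2\pi r-4,\,2\pi r+4].$$
The proof of Lemma 7 gives $N(D_0)=r\Lambda(D_0)-\pi r^2+\Psi(r)$. Thus
$$k\le\pi(r-1)^2\le\pi r^2-4r\le N(D_0)\le\pi r^2+O(r).$$
So the surplus $s=N-k$ is a nonnegative integer of size $O(r)$. We remove it by adding layers in two phases.

*Phase 1.* Fix a constant $J$ with $4C_0^2g_J\le1$. Add successive layers to the cell $-\tau_J$ for as long as the surplus stays nonnegative. Each has weight greater than $rg_J$, so $O(1)$ layers are added, at total cost $O(1)$. Afterwards $s\le rg_J+O(1)$, so $C_0^2s/r\le1/2$.

*Phase 2.* While $s\ge1$, take the least $j$ with $rg_j<s$. Then $j\ge1$, because $s\le r/2<rg_0$. Add the layer of $\tau_j$ of weight $\lfloor rg_j\rfloor+1\le s$. Its cost is at most $1$. By (4), the new surplus $s'$ satisfies
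$$0\le s'<r(g_{j-1}-g_j)\le C_0\,r\,g_j^{3/2}.$$
Since $g_j<s/r\le1/(2C_0^2)$, it follows that
$$s'<rg_j\qquad\text{and}\qquad C_0^2s'/r\le(C_0^2s/r)^{3/2}.$$
The first inequality shows that $j$ strictly increases, so no cell is used twice. The second shows that the integer $s$ reaches $0$ after $O(\log\log r)$ steps.

The resulting scheme has $N(D)=k$, $X=Y=2r$ and $E_r(\delta)=O(\log\log k)$. The added layers have total profit $O(1)$ by (1), so $\Lambda(D)/2\pi=r+O(1)$. Now (7) gives the stated bound.

As for the time, $f$ decreases down the trees, so a traversal lists the $O(r^{2/3})$ cells with $d_\sigma\ge1$ in linear time. Phase 2 scans $O(\sqrt r)$ indices. ∎

**Proof of the bounds in Theorem 3, and of Theorem 1(d).** Let $\rho_k=L_k/2\pi$, so that $e_k=F(\rho_k)-k$. Applying (8) to an optimal scheme gives $e_k\ge-2$. For the scheme $D$ of Lemma 8, (6) gives $L_k\le\Lambda(D)$. Hence
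$$k-2\le F(\rho_k)\le F(\Lambda(D)/2\pi)\le k+O(\log\log k).$$
This proves the upper bound on $e_k$. Together with (3), it also gives $\rho_k=\sqrt{k/\pi}+o(1)$.

The slope of $F$ in this range is $\Omega(\sqrt k)$, so $\Lambda(D)-L_k=O(k^{-1/2}\log\log k)$. By Lemma 6(a), $Q(D)$ is the polygon required in Theorem 1(d). A tree traversal computes $H$ and lists the $O(k^{1/3})$ defining half-planes in angular order. Sorted half-planes can be intersected in linear time. ∎

### Every optimal scheme is close to the rounded one

Call a cell *active* if $rf_\sigma\ge1/4$.

**Proposition 9.** Let $D$ be optimal for $k$, let $|r-\sqrt{k/\pi}|\le1$, and put $\Delta=e_k+3=O(\log\log k)$. Then:

1. $|X-2r|$ and $|Y-2r|$ are $O(\sqrt\Delta)$.
2. $E_r(\delta)=O(\Delta)$.
3. $|\delta_\sigma-rf_\sigma|=O(\sqrt\Delta)$ for every $\sigma$.
4. $\delta$ is supported on active cells.

*Proof.* By (8), $|\rho_k-r_*|\le\sqrt\Delta$. Also $\rho_k=r+O(1)$ and $|X-Y|\le1$. This gives item 1, and then (7) gives item 2.

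If $x$ layers of one cell are flipped, they cost at least $0+1+\dots+(x-1)$. This gives item 3.

If $f_\sigma>f_{\sigma'}$, then $\delta_\sigma\ge\delta_{\sigma'}$, since otherwise swapping the two values would preserve $N$ and decrease $\Lambda$. Suppose some inactive cell has $\delta\ge1$. Then so does every $\tau_j$ with $1/4\le rg_j\le1/2$. By (4) there are $\Theta(\sqrt r)$ of these, and each contributes at least $1/2$ to $E_r(\delta)$. This contradicts item 2. ∎

## 5. The shape: proof of Theorem 2

*Upper bound.* Let $P$ be optimal, with the scheme constructed in Lemma 6(b), so that $H$ is the support function of $P$. Let $r=\sqrt{k/\pi}$, let $o$ be the center of the bounding box, and set
$$G(z)=H(z)-o\cdot z-r|z|.$$
For every cell $\sigma=(u,v)$,
$$G(u+v)=G(u)+G(v)-(\delta_\sigma-rf_\sigma).$$
By Proposition 9, some $B=O(\sqrt{\log\log k})$ bounds all $|\delta_\sigma-rf_\sigma|$, and also bounds $|G|$ on the four axis vectors.

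Since $\|u+v\|_1=\|u\|_1+\|v\|_1$, induction down the trees gives
$$|G(z)|\le B(2\|z\|_1-1)\le3B|z|$$
for all primitive $z$. Primitive directions are dense. Hence $P$ lies between the disks with center $o$ and radii $r\pm3B$.

*Lower bound.* Suppose a lattice polygon lies between concentric disks of radii $\rho$ and $\rho+\gamma$, where $\gamma=1/20$ and $\rho$ is large. Let $\xi(s)$ be the horizontal offset from the center of the rightmost point of the polygon at depth $s$ below its top row.

All vertices have integer height, so $\xi$ is affine on $[0,1]$. The two disks give
$$\xi(s)\le\sqrt{2(\rho+\gamma)(s+\gamma)},\qquad \xi(1/2)\ge\sqrt{(2\rho-1)(1/2-\gamma)} .$$
Since $\xi(1/2)=\frac12(\xi(0)+\xi(1))$, we get
$$\sqrt{1/2-\gamma}\le\tfrac12\bigl(\sqrt\gamma+\sqrt{1+\gamma}\bigr)+o(1).$$
The left side exceeds $0.67$, while the right side is below $0.63$ for large $\rho$. This is a contradiction. ∎

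## 6. Exact algorithms: proof of Theorem 1(a)–(c)

Fix $r=\lceil\sqrt{k/\pi}\,\rceil$. We treat simultaneously all $k'$ with $|\sqrt{k'/\pi}-r|\le1$. These include all $k'\in[k,k+\sqrt k]$.

In this section $\Delta=\log\log k$ and $B=C\sqrt\Delta$, where $C$ is a sufficiently large constant. List and sort the $n=O(r^{2/3})$ active cells. Call a layer *admissible* if its cell is active and its cost is at most $B$. By Proposition 9, an optimal scheme for $k'$ flips only admissible layers.

**Lemma 10.** In an optimal scheme, the flipped layers of weight at most $j$ have total weight $O(r^{2/3}j^{1/3}+\Delta j)$. Those among them of cost at least $1$ have total weight $O(\Delta j)$.

*Proof.* Only $O(\Delta)$ flipped layers have cost at least $1$. This proves the second claim.

An active cell has at most two layers of cost below $1$, each of weight at most $rf_\sigma+1\le5rf_\sigma$. If such a layer has weight at most $j$, then $f_\sigma\le2j/r$. By Lemma 5, these layers have total weight $O\bigl(r(j/r)^{1/3}\bigr)$. ∎

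### The table and its use

Let $W_0$ and $V_0$ be the total weight and profit of the layers selected by $d$. Each of our two algorithms builds a table $A$, with missing entries read as $-\infty$, that has two properties.

- **Soundness.** Every finite entry $A[s]$ comes from a set of layers of weight $W_0+s$ and profit $V_0+A[s]$.
- **Completeness.** For every $k'$, some optimal scheme, of weight $W$ and profit $V$, satisfies $A[W-W_0]\ge V-V_0$.

Any finite set of layers defines a vector $\delta$: let $\delta_\sigma$ be the number of its layers in $\sigma$. This preserves the profit and does not increase the weight. So (6) and Proposition 9 give
$$L_{k'}=\min_{|X-Y|\le1,\ |X-2r|\le B}\Bigl(2(X+Y)-4-V_0-A[XY-k'-W_0]\Bigr). \tag{9}$$
This takes $O(B)$ time to evaluate. A minimizing entry yields an optimal scheme $D$. Given $D$, the optimal polygon $Q(D)$ is computed in $O(n)$ time, as in Section 4.

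### The worst-case algorithm

Permuting $\delta$ among cells with equal $f$, we may take an optimal $\delta_i$ to be nonincreasing in $i$. For each weight $j$, it then selects the layers of the first $n_j$ cells, for some $n_j\le n$. Similarly, $d$ selects those of the first $a_j$ cells. The profit function $\Phi(m)=f_1+\dots+f_m$ is concave.

Let $\mathcal J$ be the set of weights of admissible layers. For $j\notin\mathcal J$ we have $n_j=a_j$. By Lemma 5, weights above $r^{2/5}$ come from only $O(r^{2/5})$ cells, so $|\mathcal J|=O(Br^{2/5})$.

Call $j\in\mathcal J$ *cheap* if some admissible layer of weight $j$ has cost below $1$. With a large constant $C'$, set
$$\beta_j=\begin{cases}C'(r^{2/3}j^{1/3}+\Delta j)&\text{if $j$ is cheap},\\ C'\Delta j&\text{otherwise.}\end{cases}$$

Start from the table whose only finite entry is $A[0]=0$. Process the weights $j\in\mathcal J$ in increasing order of $\beta_j$, using
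$$A_{\rm new}[s]=\max_{-a_j\le x\le n-a_j}\bigl(A[s-jx]+\Phi(a_j+x)-\Phi(a_j)\bigr),\qquad |s|\le2\beta_j .$$
Store the maximizing $x$ for each entry.

Soundness is immediate. For completeness, consider the moment just after $j$ is processed. Apply Lemma 10 to the largest cheap weight processed so far, and to the largest other weight processed so far. Each of the two kinds accounts for flipped weight at most $\beta_j$. So the partial weight change of the optimal scheme always lies in the retained range.

Within each residue class modulo $j$, the update is a $(\max,+)$-convolution of an arbitrary sequence with a concave one. Both have length $O(\beta_j/j)$, since only $|x|\le4\beta_j/j$ matters. Such a convolution takes linear time by the SMAWK algorithm [AKMSW]; see [KP, AT] for this use in knapsack problems. So processing $j$ takes $O(\beta_j)$ time.

It remains to sum the $\beta_j$. The terms $\Delta j$ contribute at most
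$$O\Bigl(\Delta B\sum_{i\le n}(rf_i+B)\Bigr)=O(\Delta Br).$$
Each cheap weight above $r^{2/5}$ is within $1$ of some $rf_i=O(ri^{-3/2})$ with $i=O(r^{2/5})$. Hence
$$\sum_{j\text{ cheap}}r^{2/3}j^{1/3}=O\Bigl(\sum_{j\le r^{2/5}}r^{2/3}j^{1/3}+\sum_{i\le O(r^{2/5})}r\,i^{-1/2}\Bigr)=O(r^{6/5}).$$
The table is therefore built in $O(r^{6/5})=O(k^{3/5})$ time.

To answer a query $k'$, evaluate (9) and backtrack through the $|\mathcal J|$ stages to find the $n_j$. Then
$$\delta_i=d_i+\#\{j:a_j<i\le n_j\}-\#\{j:n_j<i\le a_j\}.$$
Prefix sums give all $\delta_i$ in $O(n+|\mathcal J|)=O(k^{1/3})$ time. This proves (a) and (b). ∎

### The algorithm that is faster on average

For an admissible layer $(\sigma,j)$, put $\lambda=j/f_\sigma$ and $\mu=\max(1,|\lambda-r|)$. Its weight is $f_\sigma\lambda$ and its cost is $f_\sigma|\lambda-r|$. So if $\lambda\ne r$, its weight is at most $1+r/|\lambda-r|$ times its cost.

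Process the admissible layers one at a time, in decreasing order of $|\lambda-r|$, using the ordinary "flip or do not flip" recurrence. Consider the moment just after a layer with parameter $\mu$ is processed. The processed layers that an optimal scheme flips have total weight $O(\Delta(1+r/\mu))$. For $\mu>1$ this follows from $E_r=O(\Delta)$. For $\mu=1$ it follows from Lemma 10, since all admissible weights are $O(r)$.

Retaining only this range gives a sound and complete table in time
$$t(r)=O\Bigl(\Delta Br^{2/3}\log r+\Delta\sum_{\text{admissible layers}}\frac r\mu\Bigr).$$

Now sum over the integers $r\le R=\lceil\sqrt{K/\pi}\,\rceil$, taking $\Delta=\log\log K$. The number of layers that are admissible for at least one such $r$ is at most
$$\sum_{Rf_\sigma\ge1/4}(Rf_\sigma+B)=O(R).$$
For each layer, $\lambda$ does not depend on $r$, so $\sum_{r\le R}r/\mu=O(R\log R)$. Therefore
$$\sum_{r\le R}t(r)=O(\Delta R^2\log R)=O(K\log K\log\log K).$$

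These tables give all of $L_1,\dots,L_K$ through (9), in $O(KB)$ further time. A single input $k$ needs only one table, and each $r$ arises from $O(R)$ inputs. So the mean time for a single input is
$$O\Bigl(K^{1/3}+\frac RK\sum_{r\le R}t(r)\Bigr)=O(\sqrt K\log K\log\log K).$$
This proves (c). ∎

## 7. Asymptotics: proof of Theorem 4

The exponent $2/3$ below corresponds to the pole of the tropical zeta function found in [KLS]. We give a direct argument, because counting vertices requires a two-variable statement.

**Lemma 11.** For every continuous $\chi$ with compact support in $(0,\infty)^2$,
$$\lim_{T\to\infty}T^{-2}\sum_{(u,v)}\chi\Bigl(\frac{|u|}T,\frac{|v|}T\Bigr)=\frac{12}\pi\iint\chi .$$

*Proof.* Consider the cells between the directions $(1,0)$ and $(1,1)$, and write $u=(q,p)$, $v=(q',p')$. These cells correspond bijectively to the coprime pairs $q,q'\ge1$, with $p\in[0,q)$ determined by $pq'\equiv-1\pmod q$.

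We use a standard consequence of Weil's bound for Kloosterman sums; see [BCZ]. For intervals $I,I'$ of length at most $q$,
$$\#\{(p,q')\in I\times I':pq'\equiv-1\pmod q\}=\frac{\varphi(q)}{q^2}|I||I'|+O_\varepsilon(q^{1/2+\varepsilon}).$$
The mean value of $\varphi(q)/q$ is $6/\pi^2$. So the points $(q/T,q'/T,p/q)$, each given mass $T^{-2}$, have limiting density $6/\pi^2$ on $(0,\infty)^2\times[0,1]$.

With $\theta=p/q$, we have $|u|=q\sqrt{1+\theta^2}$ and $|v|=(1+o(1))q'\sqrt{1+\theta^2}$. This octant therefore contributes
$$\frac6{\pi^2}\int_0^1\frac{d\theta}{1+\theta^2}\iint\chi=\frac3{2\pi}\iint\chi .$$
By symmetry, the eight octants contribute equally. ∎

Write $x=|u|/T$ and $y=|v|/T$. By (2), $2T^3f_\sigma\to1/(xy(x+y))$ uniformly on compact subsets of $(0,\infty)^2$.

Take $T=(2t)^{-1/3}$. By Lemma 5, only $O(\sqrt\varepsilon\,T^2)$ cells have $f_\sigma\ge t$ and $\min(x,y)\le\varepsilon$. The other cells with $f_\sigma\ge t$ have $(x,y)$ in a compact set depending only on $\varepsilon$. The region $\{x,y>0: xy(x+y)\le1\}$ has area
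$$\frac12\int_0^1(s(1-s))^{-2/3}ds=\frac{\Gamma(1/3)^2}{2\,\Gamma(2/3)}.$$
Lemma 11 thus gives $\#\{\sigma:f_\sigma\ge t\}\sim\kappa t^{-2/3}$ as $t\to0$.

It follows that, for every bounded, almost everywhere continuous $\eta$ with $\eta(y)=O(y)$,
$$r^{-2/3}\sum_\sigma\eta(rf_\sigma)\longrightarrow\frac{2\kappa}3\int_0^\infty\eta(y)\,y^{-5/3}dy. \tag{$*$}$$
Indeed, by Lemma 5, the cells with $rf_\sigma\notin[\varepsilon,1/\varepsilon]$ contribute only $O(\varepsilon^{1/3})$ to the left side.

We also use two classical formulas [T, §2.1]:
$$\zeta(s)=-s\int_0^\infty\frac{\{y\}}{y^{s+1}}dy\quad(0<s<1),\qquad \zeta(s)=s\int_0^\infty\frac{\frac12-\{y\}}{y^{s+1}}dy\quad(-1<s<0).$$

**Perimeter.** Take $\eta=\psi$ in $(*)$ and integrate by parts:
$$r^{-2/3}\Psi(r)\to\kappa\int_0^\infty\bigl(\tfrac12-\{y\}\bigr)y^{-2/3}dy=-3\kappa\,\zeta(-1/3).$$
Now $L_k=2\sqrt{\pi(k-\Psi(\rho_k)+e_k)}$, with $\rho_k\sim\sqrt{k/\pi}$ and $e_k=O(\log\log k)$. Expanding the square root gives the stated formula.

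**Boundary points.** Let $r=\sqrt{k/\pi}$, and take the scheme of an optimal polygon from Lemma 6(b). It flips $O(\Delta/\varepsilon)$ layers of cost at least $\varepsilon$. By $(*)$, only $(O(\varepsilon)+o(1))r^{2/3}$ layers have cost below $\varepsilon$. Hence
$$\sum_\sigma|\delta_\sigma-d_\sigma|=o(r^{2/3}).$$
By Lemma 6(b), (1) and $(*)$, the number of boundary lattice points is
$$8r-\sum_\sigma d_\sigma+o(r^{2/3})=\sum_\sigma\{rf_\sigma\}+o(r^{2/3})=\bigl(-\kappa\,\zeta(2/3)+o(1)\bigr)r^{2/3}.$$

**Vertices.** By (5), the side with normal $z=u+v$ has lattice length
$$m(z)=\delta_{(u,v)}-\sum_{j\ge0}\bigl(\delta_{(u+jz,\,z)}+\delta_{(z,\,v+jz)}\bigr).$$
The number of vertices is the number of cells with $m(z)\ge1$, plus at most four. Each $\delta_\sigma$ occurs in at most three of these expressions. So replacing $\delta$ by $d$ changes the count by $o(r^{2/3})$.

Put $\omega(x,y)=\lfloor1/(xy(x+y))\rfloor$ and
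$$M(x,y)=\omega(x,y)-\sum_{j\ge0}\bigl[\omega(x+j(x+y),\,x+y)+\omega(y+j(x+y),\,x+y)\bigr].$$
On compact subsets of $(0,\infty)^2$ this sum is finite, and all its terms are locally constant off finitely many curves.

Take $T=(r/2)^{1/3}$. On compact sets avoiding those curves, the expression for $m(z)$ with $d$ in place of $\delta$ equals $M(|u|/T,|v|/T)$ for large $r$. That expression can be positive only if $rf_{(u,v)}\ge1$, so the tails are negligible, as above. Lemma 11 now gives the vertex count, with
$$c_v=\frac{12}{\pi}(4\pi)^{-1/3}\operatorname{area}\{(x,y)\in(0,\infty)^2:M(x,y)\ge1\}. \tag{10}$$
The area is positive because $M=1$ just inside the curve $xy(x+y)=1$. ∎

## 8. The error term is unbounded

We finish the proof of Theorem 3. Suppose that $e_k$ is bounded, and fix an integer $I$.

For a primitive vector $z$, the integer $|z|^2$ is not divisible by $4$. So $|z|=m\sqrt q$ with $m$ odd and $q$ squarefree. Square roots of distinct squarefree positive integers are linearly independent over $\mathbb Q$. By Kronecker's theorem, there are therefore arbitrarily large real $r$ such that $r|z|$ is within $1/12$ of $\frac12+\mathbb Z$ for all the vectors $z=u,v,u+v$ of the first $I$ cells. For such $r$, every layer of these cells has cost at least $1/4$.

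Consider any $k$ with $|\sqrt{k/\pi}-r|\le1$, and an optimal scheme for $k$. Proposition 9 now holds with $\Delta=O(1)$. So there is a constant $C_1$, independent of $I$ and $r$, such that at most $C_1$ layers are flipped in the first $I$ cells together, and at most $C_1$ in any other single cell.

Let $S$ be the set of numbers that equal an integer plus a sum of at most $C_1$ elements of $\{0,\pm f_1,\pm f_2,\dots\}$. The latter set is compact and countable, so $S$ is closed and countable. It is also $1$-periodic, and it does not depend on $I$ or $r$. By the definition of $\Lambda$ and Lemma 5,
$$\operatorname{dist}\Bigl(L_k+\sum_if_id_i,\ S\Bigr)\le C_1\sum_{i>I}f_i=O(I^{-1/2}).$$

On the other hand, $L_k=2\sqrt{\pi k}+o(1)$. As $k$ ranges over the values considered, $L_k$ therefore comes within $o(1)$ of every point of an interval of length $4\pi$. Letting $r\to\infty$ and then $I\to\infty$ shows that $S$ is dense in $\mathbb R$. This is impossible for a closed countable set. ∎
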